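\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\title[Acyclic tangles via cancellation]{Khovanov-Rozansky homology of acyclic tangles\\ via cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 13D02}

\newcommand{\KR}{\mathcal{R}}
\newcommand{\KRh}{\mathcal{K}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\nai}{\mathcal{N}}
\newcommand{\can}{\mathcal{M}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Webster's theorem that the Khovanov-Rozansky
complex of an acyclic tangle can be replaced by a complex of modules.
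The proof cancels Koszul factors one at a time, following the
orientation of the tangle, by means of one explicit homotopy. It works
over any commutative ring, and after gluing it gives a homotopy
equivalence where the original gave a near-isomorphism. The same
homotopy yields the gluing laws of Webster's canopolis and the
description of $\mathfrak{sl}_n$ and HOMFLYPT homology by Soergel
bimodules.
\end{abstract}

\maketitle

The link homologies of Khovanov and Rozansky \cite{KR04,KR05} are built
from large tensor products of matrix factorizations. For HOMFLYPT
homology, Khovanov \cite{Kho05} showed that the part of this product
coming from a braid can be traded for Rouquier's complex of Soergel
bimodules \cite{Rou04}. Webster \cite{Web07} extended this to every
potential, and from braids to all tangle diagrams without oriented
cycles. He organized the gluing of tangles as a {\bf canopolis} in the
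sense of Bar-Natan \cite{BarN05}, and proved that an acyclic piece of a
diagram may be replaced by a ``naive'' complex of modules, which does not
depend on the potential.

This last statement, \cite[Theorem 2.5]{Web07}, is the central result of
that paper and the subject of this one.\footnote{Numbers refer to the
arXiv version of \cite{Web07} of October 2006.} We reprove and strengthen
it in Theorem~\ref{acyclic}. We also reprove the gluing theorem which
frames it, \cite[Theorem 2.1]{Web07}, and its consequences
\cite[Corollary 2.6, Theorem 2.7, Proposition 3.2]{Web07}. The separate
calculations in \cite{Web07} concerning Reidemeister moves are not
revisited.

Webster's proof has two stages. An induction using $\mathrm{Tor}$ and a
freeness result of Soergel \cite{Soe92} shows that half of the
differential defines a resolution. A spectral sequence then shows that
this resolution can be collapsed in the presence of the other half and of
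an arbitrary test factorization. Becker \cite{Bec11} gave a second
approach, valid for colored graphs, through maximal Cohen-Macaulay
approximation; see also the account of Carqueville and Murfet
\cite{CM14}.

Here we tensor with the test factorization first. The potential is then a
constant, so it does not prevent us from eliminating any variable we
like. If we eliminate variables in the direction of the orientation, each
relation we meet is monic in a new variable, and its Koszul factor
cancels by the formula $h(\theta a+fb)=\theta b$. No resolution is ever
formed, so there is no need for spectral sequences, derived functors,
regular sequences or stable categories. The entire argument consists of
Lemma~\ref{cancel} and the proof of Theorem~\ref{acyclic}, and neither
quotes a result from the literature.

Both ingredients have precedents. Lemma~\ref{cancel} is a form of
Khovanov and Rozansky's exclusion of a variable \cite{KR04},
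\cite[Proposition 3]{KR05}. Other forms, some for non-linear relations,
appear in \cite{Ras06,KR07,DM13} and \cite[Lemmas 4.15, 4.16]{MG26}. The
idea of matching relations with new variables as one moves up a braid is
Khovanov's \cite[Lemma 1]{Kho05}; he used it to produce a regular
sequence when the potential is zero. Our contribution is the observation
that these two devices, applied with the test factorization in place and
with a changing coefficient ring, already prove Webster's theorem in
full.

\section{Matrix Factorizations}

\subsection{Preliminaries}

All rings are commutative.

\begin{defi}
A {\bf matrix factorization} over $R$ with potential $\vp\in R$ is a
$\Z/2$-graded $R$-module with an odd endomorphism $d$ satisfying
$d^2=\vp$. We call it {\bf projective} if the underlying module is.
\end{defi}

We impose no finiteness conditions. The $\Z$-graded factorizations of
\cite{Web07} are included, by reducing the grading modulo 2. Morphisms are
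even linear maps commuting with $d$, and two are homotopic if they differ
by $dh+hd$ with $h$ odd and linear. Tensor products follow the usual sign
rule, and their potentials add. When $\vp=0$ we write
$H^t=\ker d/\operatorname{im}d$. A module killed by $\vp$ is regarded as
an even factorization with $d=0$.

For $f,g\in R$, let $Z_{f,g}=R\theta\oplus R$, with $\theta$ odd,
$d\theta=f$ and $d1=g\theta$. Its potential is $fg$. For any factorization
$C$, the differential of $Z_{f,g}\otimes C=\theta C\oplus C$ is
\begin{equation}\label{diff}
  d(\theta a+b)=\theta(gb-da)+(fa+db).
\end{equation}
Hence there is a surjective morphism
\begin{equation*}
  q:Z_{f,g}\otimes C\longrightarrow C/fC,\qquad q(\theta a+b)=b+fC.
\end{equation*}

A {\bf Koszul factorization} on $(f_1,\dots,f_n)$ is a product
$M=\bigotimes_s Z_{f_s,g_s}$. We put $\fH(M)=R/(f_1,\dots,f_n)$. Applying
$q$ to all the factors, in any order, gives the natural projection
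$\pi:M\to\fH(M)$.

\subsection{Near-isomorphisms and cancellation}

The following notion is Webster's.

\begin{defi}
A morphism $M\to M'$ of factorizations with potential $\vp$ is a
{\bf near-isomorphism} if $H^t(M\otimes D)\to H^t(M'\otimes D)$ is
bijective for every projective factorization $D$ with potential $-\vp$.
\end{defi}

For maps of complexes of factorizations, the condition is imposed term by
term. Every homotopy equivalence is a near-isomorphism. Our only tool is
the next lemma.

\begin{lem}\label{cancel}
Let $f,g\in B[t]$, with $f$ or $-f$ monic in $t$, and let $C$ be a
projective factorization over $B[t]$. If the potential $w$ of
$Z_{f,g}\otimes C$ lies in $B$, then $q:Z_{f,g}\otimes C\to C/fC$ is a
homotopy equivalence of factorizations over $B$.
\end{lem}

\begin{proof}
Multiplication by $f$ is injective on $B[t]$, and so on $C$. We can
therefore define a map on $\ker q=\theta C\oplus fC$ by
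\begin{equation*}
  h(\theta a+fb)=\theta b.
\end{equation*}
For $z=\theta a+fb$, formula \eqref{diff} gives $hdz=\theta(a+db)$ and
$dhz=fb-\theta\,db$. Thus $dh+hd=1$ on $\ker q$.

The rest is formal. The module $C/fC$ is projective over $B[t]/(f)$, which
is free over $B$, so $q$ has an even $B$-linear section $s$. The map
$\delta=ds-sd$ has values in $\ker q$, and $d\delta+\delta d=ws-sw=0$. Set
$\iota=s-h\delta$. Then $q\iota=1$ and
$d\iota-\iota d=\delta-(dh+hd)\delta=0$. Finally, $1-\iota q$ is a
morphism with values in $\ker q$, so $h(1-\iota q)$ is a null-homotopy of
it.
\end{proof}

When $w=0$, the first paragraph alone shows that $q$ is an isomorphism on
$H^t$. This is all that Webster's form of Theorem~\ref{acyclic} requires.

\subsection{Khovanov-Rozansky matrix factorizations}

Fix a ring $k$ and a polynomial $p\in k[t]$. The $\mathfrak{sl}_n$ theory
is the case $k=\mathbb{Q}$, $p=t^{n+1}$.

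Let $T$ be an oriented tangle diagram. We allow finitely many {\bf marks}
away from the crossings, and require at least one on each circle without
crossings. The {\bf points} of $T$ are its endpoints, its marks, and four
points around each crossing, one on each adjacent segment. They cut $T$
into {\bf pieces}: edges, with one entrance and one exit, and crossings,
with two of each. Each point is the exit of exactly one piece unless it is
an incoming endpoint, and the entrance of exactly one piece unless it is
an outgoing endpoint.

Let $\tS_T$ be the polynomial ring over $k$ with a variable for each
point, and $\mcS_T$ the subring generated by the endpoints. To an edge $e$
from $x$ to $y$ we attach
\begin{equation*}
  L_e=Z_{x-y,\,g},\qquad g=\frac{p(x)-p(y)}{x-y},
\end{equation*}
where $g=p'(x)$ if $x$ and $y$ are the same point. To a crossing with
entrances $x_1,x_2$ and exits $y_1,y_2$ we attach Koszul factorizations
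\begin{align*}
  L'&\quad\text{on}\quad (x_1+x_2-y_1-y_2,\ x_1x_2-y_1y_2),\\
  L''&\quad\text{on}\quad (x_1-y_1,\ x_2-y_2),
\end{align*}
both with potential $p(x_1)+p(x_2)-p(y_1)-p(y_2)$. They form a complex
$L'\to L''$ or $L''\to L'$, according to the sign of the crossing. Under
$\pi$, its differential descends to the projection $\fH(L')\to\fH(L'')$ in
the first case, and to multiplication by $x_1-y_2$ in the second. No other
feature of these differentials, or of the entries $g_s$, will matter.

The {\bf Khovanov-Rozansky complex} $\KR_p(T)$ is the tensor product over
$\tS_T$ of the contributions of all the pieces. Its potential is
\begin{equation*}
  \vp_T=\sum_{x\text{ incoming}}p(x)-\sum_{y\text{ outgoing}}p(y)\ \in\mcS_T,
\end{equation*}
so we may also regard it as a complex of factorizations over $\mcS_T$.
Each term is a direct sum of Koszul factorizations, indexed by choices of
$L'$ or $L''$ at every crossing. Applying $\fH$ to each summand gives the
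{\bf naive complex} $\nai(T)$ and a chain map
\begin{equation*}
  \pi_T:\KR_p(T)\longrightarrow\nai(T).
\end{equation*}
For a link diagram, $\vp_T=0$, and Khovanov-Rozansky homology is the
homology of the complex $\KRh_p(T)=H^t(\KR_p(T))$.

We omit grading shifts. The maps $q$ and $\pi_T$ are quotient maps which
preserve any grading for which the data are homogeneous, so all the
isomorphisms of homology below respect such gradings.

\section{Canopolises}

\subsection{Gluing}

For a finite set $X$ of boundary points, each labeled incoming or
outgoing, consider factorizations over $k[X]$ with the potential given by
the formula for $\vp_T$. As in \cite{KR04}, we identify homotopic
morphisms. Let $\can_p(X)$ be the homotopy category of complexes over the
resulting additive category. A chain map which is a homotopy equivalence
of factorizations in each term is an isomorphism in $\can_p(X)$.

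A {\bf planar arc diagram} $\eta$ is an oriented diagram without crossings
in a disk with $m$ holes. Write $X_0$ for its endpoints on the outer
boundary and $X_j$ for those on the $j$th hole, and let
$Z_\eta=\bigotimes_e L_e$ be the product over its edges. The formula
\begin{equation*}
  \tilde\eta(C_1,\dots,C_m)=Z_\eta\otimes_{k[X_1,\dots,X_m]}
  (C_1\otimes_k\cdots\otimes_k C_m)
\end{equation*}
defines a functor $\prod_{j=1}^m\can_p(X_j)\to\can_p(X_0)$. Let
$\eta\circ_j\omega$ denote the result of inserting an arc diagram $\omega$
in the $j$th hole, and $\eta(T_1,\dots,T_m)$ that of filling the holes
with tangle diagrams.

\begin{thm}\label{glue}
The functors $\tilde\eta$ make $\can_p$ a canopolis, and $\KR_p$ respects
gluing. That is, there are natural isomorphisms
$\tilde\eta\circ_j\tilde\omega\cong\widetilde{\eta\circ_j\omega}$, and
\begin{equation*}
  \tilde\eta\big(\KR_p(T_1),\dots,\KR_p(T_m)\big)\cong
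  \KR_p\big(\eta(T_1,\dots,T_m)\big)\quad\text{in }\can_p(X_0).
\end{equation*}
\end{thm}

\begin{proof}
If we leave a mark at each point where two diagrams are joined, both
statements hold by the definition of the tensor products. It remains to
erase these marks, except for one on each new circle without crossings.

Let $t$ be a mark between distinct edges, from $x$ to $t$ and from $t$ to
$y$. Write the complex of the marked diagram as $Z_{x-t,g}\otimes C$. Then
$C/(x-t)C$ is the complex of the diagram with this mark erased. The total
potential does not involve $t$, so by Lemma~\ref{cancel} the chain map $q$
is a homotopy equivalence in each term, linear in all the other variables.
This proves the second statement. For arc diagrams, it gives a homotopy
equivalence $Z_\eta\otimes Z_\omega\to Z_{\eta\circ_j\omega}$ linear in
the boundary variables of $\eta\circ_j\omega$. Tensoring it with the
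inputs proves the first.
\end{proof}

\begin{remark}
Khovanov and Rozansky define the map of an elementary cobordism by
tensoring a local map with the identity of the rest of the diagram. The
functor $\tilde\eta$ therefore carries it to the map of the glued
cobordism, which makes $\KR_p$ a functor of canopolises. As in
\cite{Web07}, the cobordism maps themselves are taken from \cite{KR04};
they play no role below.
\end{remark}

\subsection{Acyclic tangles}

\begin{defi}
A diagram is {\bf acyclic} if it contains no closed path which follows the
orientation, where a path may leave a crossing by either exit.
\end{defi}

The pieces of an acyclic diagram can be listed so that every entrance is
either an incoming endpoint or an exit of an earlier piece. This is the
only property we use. In particular, the next theorem applies to a
disjoint union of acyclic diagrams lying in different disks.

\begin{thm}\label{acyclic}
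Let $T$ be acyclic, let $w\in k$, and let $D$ be a projective
factorization over $\tS_T$ with potential $w-\vp_T$. Then
\begin{equation*}
  \pi_T\otimes 1:\KR_p(T)\otimes D\longrightarrow\nai(T)\otimes D
\end{equation*}
is, in each term, a homotopy equivalence of factorizations over $k$. In
particular, $\pi_T$ is a near-isomorphism, both over $\tS_T$ and over
$\mcS_T$.
\end{thm}

\begin{proof}
Let $M$ be one of the Koszul summands of $\KR_p(T)$. Taking the pieces in
the order above, we apply $q$ to the factors $Z_{f,g}$ of $M\otimes D$ one
at a time, dividing the base ring by $f$ each time. The composite is
$\pi\otimes1$. At each step the potential is $w\in k$, and the product $C$
of $D$ and the other surviving factors is projective over the current
ring, by base change. By Lemma~\ref{cancel}, we need only check that the
current ring is a polynomial ring over a $k$-algebra in a variable in
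which $\pm f$ is monic.

We show along the way that, before each piece is treated, the ring has the
form $A[U]$. Here $U$ is the set of exits of the untreated pieces, and $A$
is a $k$-algebra containing the images of all the other variables. At the
start, $A$ is the polynomial ring on the incoming endpoints. By the choice
of order, the entrances of the next piece lie in $A$, while its exits
belong to $U$.
\begin{itemize}
\item For an edge, $-f=y-x$ is monic in $y$, and the quotient ring is
  $A[U\setminus\{y\}]$. For $L''$, we do this twice.
\item For $L'$, the first relation is, up to sign, monic in $y_2$.
  Dividing by it substitutes $y_2=x_1+x_2-y_1$, and the second relation
  becomes
  \begin{equation*}
    x_1x_2-y_1(x_1+x_2-y_1)=(y_1-x_1)(y_1-x_2).
  \end{equation*}
  This is monic in $y_1$ with coefficients in $A$. The quotient ring is
  $A'[U\setminus\{y_1,y_2\}]$, where
  $A'=A[y_1]/\big((y_1-x_1)(y_1-x_2)\big)$.
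\end{itemize}
This completes the induction.

Taking $w=0$ shows that $\pi_T$ is a near-isomorphism over $\tS_T$. A test
factorization over $\mcS_T$ is handled by extending its scalars to
$\tS_T$.
\end{proof}

Some hypothesis on $T$ is necessary. For a circle with one mark,
$k=\mathbb{Q}$ and $p=t^{n+1}$, the homology of $\KR_p(T)=Z_{0,p'}$ has
dimension $n$, whereas $\nai(T)=\mathbb{Q}[t]$.

Since the ground ring is arbitrary, we can absorb into it any variables we
wish to keep. This gives the gluing statement at once, with homotopy
equivalence in place of near-isomorphism.

\begin{cor}\label{pieces}
Let $T=\eta(T_1,\dots,T_m)$ with each $T_j$ acyclic. The natural map
\begin{equation*}
  \KR_p(T)\cong\tilde\eta\big(\{\KR_p(T_j)\}\big)\longrightarrow
  \tilde\eta\big(\{\nai(T_j)\}\big)
\end{equation*}
is, in each term, a homotopy equivalence over $k[X_0]$. Hence it is a
near-isomorphism, and an isomorphism in $\can_p(X_0)$. If $T$ is a link
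diagram, then $\KRh_p(T)\cong H^t\big(\tilde\eta(\{\nai(T_j)\})\big)$ as
complexes.
\end{cor}

\begin{proof}
The first isomorphism is Theorem~\ref{glue}. Let $k'$ be the polynomial
ring over $k$ on $X_0$ and the marks of $\eta$. The potential of $Z_\eta$
is $\vp_T-\sum_j\vp_{T_j}$, and $\vp_T\in k'$. Apply Theorem~\ref{acyclic}
over the ground ring $k'$ to the disjoint union of the $T_j$, with
$w=\vp_T$ and with $D$ obtained from $Z_\eta$ by extending scalars.
\end{proof}

\subsection{Braids}

Let $\sigma$ be a braid diagram on $r$ strands and let
$\mcS=k[x_1,\dots,x_r]$. The incoming variables $x_i$ and the outgoing
variables $y_i$ make $\nai(\sigma)$ a complex of $\mcS$-bimodules. Let
$\mcS^i\subset\mcS$ be generated by $x_i+x_{i+1}$, $x_ix_{i+1}$ and the
remaining variables. If $\sigma$ has one crossing, between strands $i$ and
$i+1$, then the relations of $L''$ give the bimodule $\mcS$, and those of
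$L'$ give $B_i=\mcS\otimes_{\mcS^i}\mcS$.

Applying $\fH$ to an edge identifies its two variables, so stacking braids
corresponds to tensoring over $\mcS$. Thus $\nai(\sigma)$ is a tensor
product of complexes $B_i\to\mcS$ and $\mcS\to B_i$. Up to normalization,
it is Rouquier's complex \cite{Rou04}. Set
\begin{equation*}
  Z_p=\bigotimes_{i=1}^r Z_{y_i-x_i,\,g_i},\qquad
  g_i=\frac{p(y_i)-p(x_i)}{y_i-x_i}.
\end{equation*}

\begin{thm}
For the closure $\bar\sigma$ of $\sigma$, there is an isomorphism of
complexes
$\KRh_p(\bar\sigma)\cong
H^t\big(\nai(\sigma)\otimes_{\mcS\otimes\mcS}Z_p\big)$.
\end{thm}

\begin{proof}
Height increases along every oriented path in $\sigma$, so $\sigma$ is
acyclic. The arc diagram $\eta$ which closes it has $Z_\eta=Z_p$. Now use
Corollary~\ref{pieces}.
\end{proof}

\section{HOMFLYPT homology}

Take $k$ to be a field, and set $p$ and all the entries $g_s$ equal to
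zero. Each Koszul factorization is then a Koszul complex, $\Z$-graded by
the number of $\theta$'s, and $\KR_0(T)$ is a bicomplex. For a link
diagram, let $\KRh^i_0(T)$ be the complex obtained by taking the $i$th
homology in the Koszul direction. The maps $q$ preserve this grading, so
the results above apply with no further argument.

Suppose that $T=\eta(T_1,\dots,T_m)$ is a link diagram, that the $T_j$ are
acyclic, and that $\eta$ has no circles or marks. Let $\mathcal{U}$ be the
polynomial ring on the arcs of $\eta$. The variables at the tails and
heads of these arcs make $\bigotimes_j\nai(T_j)$ a complex of
$\mathcal{U}$-bimodules.

\begin{prop}
There is an isomorphism of complexes
\begin{equation*}
  \KRh_0^i(T)\cong
  H\!H_i\Big(\mathcal{U},\bigotimes_j\nai(T_j)\Big),
\end{equation*}
where Hochschild homology is taken in each term.
\end{prop}

\begin{proof}
Here $Z_\eta$ is the Koszul resolution of $\mathcal{U}$ as a bimodule over
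itself, so tensoring with it computes Hochschild homology. The claim
follows from Corollary~\ref{pieces}.
\end{proof}

For a braid closure, this is the unreduced form of Khovanov's comparison
\cite[Theorem 1]{Kho05}. For other diagrams it describes an invariant of
the diagram only, since Abel \cite{Abe16} has shown that invariance under
the Reidemeister IIb move fails. A version which is invariant for all
oriented tangles was recently constructed by Ballinger and Conners
\cite{BC26}.

\end{document}
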